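\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{Claim #1.} \emph{#2}\par\smallskip}

\title[Hartree equations without blow-up analysis]{Isolated singularities of critical Hartree equations without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrade, Feng, Piccione and Yang proved that a positive singular solution of the critical Hartree equation in a punctured ball satisfies $u(x)\leqslant C|x|^{-(n-2)/2}$ and
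\begin{equation*}
u(x)=\bar u(|x|)\bigl(1+\mathcal O(|x|)\bigr)\qquad\text{as }x\to0,
\end{equation*}
and that positive singular solutions in $\R^n\setminus\{0\}$ are radial and nonincreasing. We deduce all three statements, for every $n\geqslant3$ and $0<\alpha<n$, from one inequality for the normal derivative of $\log u$ on spheres. The proof rests on the maximum principle and Hopf's lemma. It needs no blow-up limit, Liouville theorem, elliptic regularity estimate or integral representation of $u$. It also shows that the local results hold without the assumption $u(x)\to+\infty$, and that $C$ can be chosen to depend only on $n$ and $\alpha$.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{9cm}
\footnotesize
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}\label{sec:intro}
Let $n\geqslant3$, $0<\alpha<n$ and $0<R\leqslant\infty$. This paper concerns the critical Hartree equation
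\begin{equation}\tag{$\mathcal P_{n,\alpha,R}$}\label{P}
-\Delta u=v_R[u]\,u^{p-1}\quad\text{in }B_R^*:=B_R\setminus\{0\},
\qquad p:=\frac{n+\alpha}{n-2},
\end{equation}
in which $B_R=B_R(0)$, $B_\infty=\R^n$, and the Hartree potential is
\begin{equation*}
v_R[u](y):=\int_{B_R}\mathcal R_\alpha(y-z)F(u(z))\,\ud z,
\qquad \mathcal R_\alpha(z):=|z|^{\alpha-n},\qquad F(t):=\frac{t^p}{p}.
\end{equation*}
The problem is called local if $R<\infty$ and global if $R=\infty$. By a \emph{positive classical solution} we mean a positive $u\in C^2(B_R^*)$ for which \eqref{P} holds at every point. In particular $v_R[u]$ is finite in $B_R^*$, and no other integrability is assumed. Such a solution is \emph{singular} if
\begin{equation}\tag{$\mathcal S$}\label{S}
\lim_{x\to0}u(x)=+\infty.
\end{equation}

Equations of Hartree, or Choquard, type model a particle interacting with the field that it generates; the survey \cite{MV} gives their history. The exponent $p$ is the one for which the global equation is conformally invariant. Thus \eqref{P} is a nonlocal counterpart of the Yamabe equation $-\Delta u=u^{(n+2)/(n-2)}$, whose isolated singularities were described by Caffarelli, Gidas and Spruck \cite{CGS}.

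Our purpose is to give short proofs of the two main theorems of Andrade, Feng, Piccione and Yang \cite{AFPY}. The first, \cite[Theorem~1.2]{AFPY}, treats the global problem.

\begin{theorem}[Symmetry]\label{thm1}
Let $n\geqslant3$, $0<\alpha<n$ and $R=\infty$. Every positive classical solution of \eqref{P} that satisfies \eqref{S} is a nonincreasing function of $|x|$.
\end{theorem}

The second and principal one treats the local problem. We write $\bar u(r)$ for the mean of $u$ over $\partial B_r$.

\begin{theorem}[Upper bound and asymptotic radial symmetry]\label{thm2}
Let $n\geqslant3$ and $0<\alpha<n$. There is a constant $C_0=C_0(n,\alpha)$ with the following property. For every positive classical solution $u$ of \eqref{P} with $R<\infty$, there is $r_0\in(0,R)$ such that
\begin{equation}\label{eq:upper}
u(x)\leqslant C_0|x|^{-(n-2)/2}\quad\text{for }0<|x|\leqslant r_0
\end{equation}
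and
\begin{equation}\label{eq:asymptotic}
\left|\log\frac{u(x)}{\bar u(|x|)}\right|\leqslant\frac{\pi(n-2)}{r_0}\,|x|
\quad\text{for }0<|x|\leqslant\frac{r_0}2.
\end{equation}
In particular, $u(x)=\bar u(|x|)\bigl(1+\mathcal O(|x|)\bigr)$ as $x\to0$, uniformly in $x/|x|$.
\end{theorem}

This contains \cite[Theorem~1.4]{AFPY}, where \eqref{S} is assumed and the constant in \eqref{eq:upper} may depend on $u$. Our radius $r_0$ is given in \eqref{eq:r0} and depends on $u$ only through $\min_{\partial B_{R/2}}u$.

The only earlier proof of the local result that we know is the one in \cite{AFPY}. It represents $u$ as a Newton potential plus a harmonic function and then proves \eqref{eq:upper} by blow-up. The Gidas--Spruck theorem is used to bound the rescaled Hartree potentials, and $W^{2,s}$ and Schauder estimates produce a limit. A second Liouville theorem removes a constant that may appear in the limiting potential, and the classification of entire solutions identifies the limit. A moving-spheres argument then gives a contradiction. Asymptotic symmetry and Theorem~\ref{thm1} each require a further moving-spheres argument, the latter in integral form.

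\smallskip

Here the spheres are moved only once, and $u$ is never replaced by a limit. Put $\beta=(n-2)/2$. Proposition~\ref{prop:key} states that
\begin{equation}\label{eq:idea}
\partial_\nu\log u\geqslant-\beta/\mu\quad\text{on }\partial B_\mu(x)
\end{equation}
whenever $\overline B_\mu(x)$ lies near the origin, does not contain it, and $\mu^{2\beta}u$ is small on $B_{\mu/2}(x)$. The power $2\beta$ is twice the scale-invariant one. So on a small ball the hypothesis holds even if $\mu^\beta u$ is as large as a prescribed constant $\Lambda$. Near a point where \eqref{eq:upper} fails, we can therefore use \eqref{eq:idea} in all directions at the scale $\mu^\beta u=\Lambda$. This gives a Harnack inequality, which a paraboloid barrier shows to be impossible when $\Lambda$ is large. Only a trivial lower bound for the Hartree potential enters this step. Symmetry follows from \eqref{eq:idea} too: if a sphere meets $\partial B_{|y|}$ orthogonally at $y$, then it does not enclose the origin, and its normal at $y$ is tangent to $\partial B_{|y|}$.

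\smallskip

The ingredients have the following origins. We use moving spheres in the form developed by Li and Zhu \cite{LZhu} and Li and Zhang \cite{LZhang}, and the identity \eqref{eq:difference} belongs to the integral version of the method due to Y.Y.~Li \cite{Li04}. Deriving bounds for $\nabla\log u$ from moving spheres is an idea of A.~Li and Y.Y.~Li \cite[Lemma~A.2]{LL}. The closest model for Proposition~\ref{prop:key} is the gradient estimate of Li and Nguyen \cite[Theorem~2.1]{LN} for local conformally invariant equations, which assumes a bound on $\sup u/\inf u$; that paper also uses a paraboloid, to exclude constant limits. Geometrically, \eqref{eq:idea} says that the ball is mean convex in the metric $u^{4/(n-2)}|\ud x|^2$, a property whose use for the Yamabe equation goes back to Schoen; see \cite{KMPS,CHY}. From \cite[Lemma~2.3 and Section~4]{AFPY} we take the formula for the kernel $K$ and the observation that the mass of $F(u)$ on a fixed annulus outweighs the tail of its Kelvin transform. The point selection in Proposition~\ref{prop:upper} is standard and is also used there. Everything that we need from these sources is proved below. What we add is the formulation of Proposition~\ref{prop:key} and the direct derivation of both theorems from it.

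For local equations, other approaches to the upper bound and to asymptotic symmetry are in \cite{CL,CLi,KMPS,Li06}. Recently Du and Yang \cite{DY} obtained both by moving spheres for equations $-\Delta u=f(u)$ whose blow-up limits cannot be classified. So dispensing with a classification theorem has precedents in the local case. The blow-up scheme of \cite{AFPY} follows the one used for fractional and higher-order equations in \cite{CJSX,JX}. Isolated singularities of other Hartree problems are studied in \cite{GhT} (differential inequalities), \cite{FYZ} (the planar equation) and \cite{AFPY2,GJY} (fractional equations).

\smallskip

Section~\ref{sec:prelim} establishes \eqref{eq:idea}. Theorem~\ref{thm1} is deduced in Section~\ref{sec:global}, and Theorem~\ref{thm2} in Section~\ref{sec:local}.

\section{Preliminaries}\label{sec:prelim}
In this section $u$ is a positive classical solution of \eqref{P}, with $0<R\leqslant\infty$. Let $g:=F(u)$ in $B_R^*$ and $g:=0$ elsewhere, so that $v:=v_R[u]=\mathcal R_\alpha*g$. With $\beta:=(n-2)/2$, the exponents satisfy
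\begin{equation}\label{eq:exponents}
(n-2)p=n+\alpha,\qquad \beta(2p-2)=(n-2)(p-1)=\alpha+2.
\end{equation}
Consequently, for each $\rho>0$, the function $\rho^\beta u(\rho\,\cdot)$ solves \eqref{P} with $R/\rho$ in place of $R$.

We use the strong maximum principle and Hopf's lemma in the following form \cite[Theorem~3.5 and Lemma~3.4]{GT}. A nonnegative superharmonic $C^2$ function on a connected open set is either positive or identically zero. If it is positive, and it is $C^1$ up to a boundary point where it vanishes and where there is an interior tangent ball, then its gradient at that point is not zero. We also need the minimum principle in a punctured ball: if $w\in C^2(\overline B_r\setminus\{0\})$ is nonnegative and superharmonic, then
\begin{equation}\label{eq:minimum}
w\geqslant\min_{\partial B_r}w\quad\text{in }\overline B_r\setminus\{0\}.
\end{equation}
Indeed, for $\varepsilon>0$ the superharmonic function $w+\varepsilon|y|^{2-n}$ tends to $+\infty$ at the origin, so it attains its minimum on $\partial B_r$. Now let $\varepsilon\to0$.

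\subsection{Kelvin transform}
Given $x\in\R^n$ and $\lambda>0$, write $y^*:=x+\lambda^2(y-x)/|y-x|^2$ and $a(y):=\lambda/|y-x|$, and set
\begin{equation*}
u_{x,\lambda}(y):=a(y)^{n-2}u(y^*),\qquad
v_{x,\lambda}(y):=a(y)^{n-\alpha}v(y^*),\qquad
g_{x,\lambda}(y):=a(y)^{n+\alpha}g(y^*).
\end{equation*}
Kelvin's formula $\Delta u_{x,\lambda}(y)=a(y)^{n+2}(\Delta u)(y^*)$ and \eqref{eq:exponents} give
\begin{equation}\label{eq:kelvin}
g_{x,\lambda}=F(u_{x,\lambda})\quad\text{and}\quad
-\Delta u_{x,\lambda}=v_{x,\lambda}\,u_{x,\lambda}^{p-1}
\qquad\text{wherever }y^*\in B_R^*.
\end{equation}
The map $z\mapsto z^*$ has Jacobian $a(z)^{2n}$ in absolute value, and $|y^*-z^*|=a(y)a(z)|y-z|$. Changing variables in the integral for $v(y^*)$ therefore gives
\begin{equation}\label{eq:covariance}
v_{x,\lambda}=\mathcal R_\alpha*g_{x,\lambda}.
\end{equation}

\begin{lemma}\label{lem:kernel}
Fix $x$, $\lambda$ and a point $y$ with $|y-x|>\lambda$ and $y,y^*\in B_R^*$. There are a function $K>0$ and a number $k>0$ such that
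\begin{equation}\label{eq:difference}
v(y)-v_{x,\lambda}(y)=\int_{|z-x|>\lambda}K(z)\bigl(g(z)-g_{x,\lambda}(z)\bigr)\,\ud z
\end{equation}
and
\begin{equation}\label{eq:kernel}
k\,|z-x|^{\alpha-n}\leqslant K(z)\leqslant4^{n+2}k\,|z-x|^{\alpha-n}
\quad\text{for }|z-x|\geqslant2|y-x|.
\end{equation}
\end{lemma}

\begin{proof}
Use coordinates centered at $x$, and put $D:=|z|\,|y-z^*|/\lambda$. Substituting $z\mapsto z^*$ in the part of $\mathcal R_\alpha*g$ that comes from $|z|<\lambda$, we get
\begin{equation*}
v(y)=\int_{|z|>\lambda}\bigl(|y-z|^{\alpha-n}g(z)+D^{\alpha-n}g_{x,\lambda}(z)\bigr)\,\ud z.
\end{equation*}
By \eqref{eq:covariance} and $(g_{x,\lambda})_{x,\lambda}=g$, the same formula with $g$ and $g_{x,\lambda}$ interchanged gives $v_{x,\lambda}(y)$. Both integrals are finite, so \eqref{eq:difference} holds with $K(z):=|y-z|^{\alpha-n}-D^{\alpha-n}$. Expanding the squares shows that
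\begin{equation*}
D^2=|y-z|^2(1+st),\qquad\text{where}\quad
s:=\frac{|z|^2-\lambda^2}{|y-z|^2},\quad t:=\frac{|y|^2-\lambda^2}{\lambda^2}.
\end{equation*}
Hence $K(z)=|y-z|^{\alpha-n}\phi(st)>0$, where $\phi(\tau):=1-(1+\tau)^{(\alpha-n)/2}$ is increasing and concave and $\phi(0)=0$.

If $|z|\geqslant2|y|$, then $\frac12|z|\leqslant|y-z|\leqslant\frac32|z|$ and $\frac34|z|^2\leqslant|z|^2-\lambda^2\leqslant|z|^2$. Thus $\frac14\leqslant s\leqslant4$, and so $\frac14\phi(t)\leqslant\phi(st)\leqslant4\phi(t)$. Also $2^{-n}\leqslant(|y-z|/|z|)^{\alpha-n}\leqslant2^n$. This proves \eqref{eq:kernel} with $k:=2^{-n-2}\phi(t)$.
\end{proof}

\subsection{A derivative estimate on spheres}
For $0<\rho<R/4$, define
\begin{equation*}
\kappa_u(\rho):=\delta\,\rho^{n-2}\min_{\partial B_{4\rho}}u,\qquad\text{where }\delta:=2^{-n-4}.
\end{equation*}

\begin{proposition}\label{prop:key}
Let $0<\rho<R/4$, and suppose that
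\begin{equation}\label{eq:hypothesis}
0<\mu<|x|\leqslant\frac\rho2\qquad\text{and}\qquad
\mu^{n-2}\max_{\overline B_{\mu/2}(x)}u\leqslant\kappa_u(\rho).
\end{equation}
Then
\begin{equation}\label{eq:key}
\theta\cdot\nabla\log u(x+\mu\theta)\geqslant-\frac\beta\mu\quad\text{for every }\theta\in\Sph.
\end{equation}
\end{proposition}

\begin{proof}
Replacing $u$, $x$, $\mu$ by $\rho^\beta u(\rho\,\cdot)$, $x/\rho$, $\mu/\rho$, we may assume that $\rho=1$. Let $m:=\min_{\partial B_4}u$. By \eqref{eq:minimum}, $u\geqslant m$ in $B_4^*$, and hence in $B_3(x)\setminus\{0\}$. For $0<\lambda\leqslant\mu$, put
\begin{equation*}
\Sigma_\lambda:=\{y\ne0:\lambda<|y-x|<1\},\qquad W_\lambda:=u-u_{x,\lambda}.
\end{equation*}
If $|y-x|\geqslant\lambda$, then $y^*$ lies in the compact set $\overline B_\mu(x)\subset B_R^*$. So $u_{x,\lambda}$ is $C^2$ near such points, the origin included, and $u_{x,\lambda}(y)$ and its gradient are continuous in $(\lambda,y)$. If $|y-x|\geqslant1$, then $|y^*-x|\leqslant\mu^2\leqslant\mu/2$, and \eqref{eq:hypothesis} yields
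\begin{equation}\label{eq:far}
u_{x,\lambda}(y)\leqslant\delta m\,|y-x|^{2-n}\quad\text{for }|y-x|\geqslant1.
\end{equation}
In particular $W_\lambda>0$ for $1\leqslant|y-x|\leqslant2$, while $W_\lambda=0$ on $\partial B_\lambda(x)$. Let
\begin{equation*}
T:=\{\lambda\in(0,\mu]:W_\lambda\geqslant0\text{ in }\Sigma_\lambda\}.
\end{equation*}

\claim{1}{If $\lambda\in T$, then $W_\lambda$ is superharmonic in $\Sigma_\lambda$.}
Fix $y\in\Sigma_\lambda$ and apply Lemma~\ref{lem:kernel}. The integrand in \eqref{eq:difference} is nonnegative for $\lambda<|z-x|\leqslant2$, because $W_\lambda\geqslant0$ there. For $|z-x|>2$ we may use \eqref{eq:kernel}. In that region $g\geqslant0$, $g\geqslant F(m)$ if $|z-x|<3$, and $g_{x,\lambda}\leqslant\delta F(m)|z-x|^{-n-\alpha}$ by \eqref{eq:far} and $\delta^p\leqslant\delta$. Therefore
\begin{equation*}
\frac{v(y)-v_{x,\lambda}(y)}{k\,F(m)\,|\Sph|}
\geqslant\int_2^3r^{\alpha-1}\,\ud r-4^{n+2}\delta\int_2^\infty r^{-n-1}\,\ud r
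\geqslant\frac13-\frac1n\geqslant0.
\end{equation*}
By \eqref{eq:kelvin}, $-\Delta W_\lambda=v\,u^{p-1}-v_{x,\lambda}\,u_{x,\lambda}^{p-1}\geqslant0$ in $\Sigma_\lambda$.

\claim{2}{$T=(0,\mu]$.}
By continuity $T$ is closed in $(0,\mu]$. It remains to show that it is nonempty and open.

Choose $\sigma\in(0,\mu)$ with $\sigma|\nabla\log u|\leqslant\beta$ on $\overline B_\mu(x)$. For each $\theta\in\Sph$, the function $r^\beta u(x+r\theta)$ is then nondecreasing on $(0,\sigma]$. Comparing its values at $\lambda^2/r$ and $r$ gives $W_\lambda(x+r\theta)\geqslant0$ for $\lambda\leqslant r\leqslant\sigma$. In the rest of $\Sigma_\lambda$ we have
\begin{equation*}
u_{x,\lambda}\leqslant(\lambda/\sigma)^{n-2}\max_{\overline B_\mu(x)}u\leqslant m\leqslant u
\end{equation*}
once $\lambda$ is small. Hence $T$ is nonempty.

Suppose that $\lambda\in T$ is the limit of a sequence $\lambda_j\in(0,\mu]\setminus T$. The set $\Sigma_\lambda$ is connected and $W_\lambda>0$ on $\partial B_1(x)$. Claim~1, the strong maximum principle and Hopf's lemma thus give
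\begin{equation}\label{eq:strict}
W_\lambda>0\ \text{ in }\Sigma_\lambda\cup\partial B_1(x),\qquad
\nabla W_\lambda\ne0\ \text{ on }\partial B_\lambda(x).
\end{equation}
Fix $0<r<|x|-\mu$, so that $\overline B_r\setminus\{0\}\subset\Sigma_\lambda$. By \eqref{eq:minimum}, $W_\lambda$ has a positive lower bound in $B_r^*$. Since $u_{x,\lambda_j}\to u_{x,\lambda}$ uniformly on $\overline B_r$, we have $W_{\lambda_j}>0$ in $B_r^*$ for large $j$. Now $W_{\lambda_j}$ is negative somewhere in $\Sigma_{\lambda_j}$ and nonnegative on $\partial B_{\lambda_j}(x)\cup\partial B_1(x)$. It therefore attains a negative minimum at a point $y_j\in\Sigma_{\lambda_j}\setminus B_r$, and $\nabla W_{\lambda_j}(y_j)=0$. Any accumulation point $y$ of $(y_j)$ satisfies
\begin{equation*}
y\ne0,\qquad\lambda\leqslant|y-x|\leqslant1,\qquad W_\lambda(y)\leqslant0,\qquad\nabla W_\lambda(y)=0.
\end{equation*}
This contradicts \eqref{eq:strict}. Hence $T$ is open, and Claim~2 follows.

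\medskip
In particular $W_\mu\geqslant0$ in $\Sigma_\mu$. As $W_\mu$ vanishes at $y=x+\mu\theta$, we conclude that
\begin{equation*}
0\leqslant\theta\cdot\nabla W_\mu(y)=2\,\theta\cdot\nabla u(y)+\frac{n-2}\mu\,u(y),
\end{equation*}
which is \eqref{eq:key}.
\end{proof}

\section{Radial symmetry of singular solutions}\label{sec:global}
After an inversion, \eqref{S} makes Proposition~\ref{prop:key} applicable to every closed ball that misses the origin.

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{eq:kelvin} and \eqref{eq:covariance}, $w:=u_{0,1}$ is again a positive classical solution of the global problem. By \eqref{S},
\begin{equation*}
\kappa_w(\rho)=4^{2-n}\delta\min_{\partial B_{1/(4\rho)}}u\longrightarrow\infty\quad\text{as }\rho\to\infty.
\end{equation*}
Let $y\ne0$, let $\theta$ be a unit vector orthogonal to $y$, and let $\mu>0$. The point $x:=y-\mu\theta$ has $|x|^2=|y|^2+\mu^2>\mu^2$, so \eqref{eq:hypothesis} holds for $w$ when $\rho$ is large. Hence $\theta\cdot\nabla\log w(y)\geqslant-\beta/\mu$. Letting $\mu\to\infty$, and then replacing $\theta$ by $-\theta$, we obtain $\theta\cdot\nabla w(y)=0$. Thus $w$ is radial, and so is $u$. Finally, \eqref{eq:minimum} shows that the radial function $u$ is nonincreasing.
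\end{proof}

\section{Asymptotic radial symmetry}\label{sec:local}
From now on $R<\infty$, and $u$ is a positive classical solution of \eqref{P}. Condition \eqref{S} is not assumed.

\subsection{Upper bound estimate}
We first note that a bound for $\nabla\log u$ on a ball bounds $u$ at its center.

\begin{lemma}\label{lem:barrier}
There is $\Lambda=\Lambda(n,\alpha)>0$ such that, if $\overline B_\mu(\xi)\subset B_R^*$ and $|\nabla\log u|\leqslant\beta/\mu$ in $B_\mu(\xi)$, then $\mu^\beta u(\xi)<\Lambda$.
\end{lemma}

\begin{proof}
Let $M:=u(\xi)$. In $B_\mu(\xi)$ we have $u\geqslant e^{-\beta}M$, and hence $v\geqslant(2\mu)^{\alpha-n}|B_\mu|\,F(e^{-\beta}M)$. So $-\Delta u\geqslant2nc\,\mu^\alpha M^{2p-1}$ in this ball, for some $c=c(n,\alpha)>0$. The function $u(y)+c\,\mu^\alpha M^{2p-1}|y-\xi|^2$ is then superharmonic, and its value at $\xi$ is at least its minimum on $\partial B_\mu(\xi)$. This gives $M>c\,\mu^{\alpha+2}M^{2p-1}$, which by \eqref{eq:exponents} means $(\mu^\beta M)^{2p-2}<1/c$.
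\end{proof}

We can now fix the constants of Theorem~\ref{thm2}:
\begin{equation}\label{eq:r0}
C_0:=12^\beta\Lambda,\qquad\rho:=\frac R8,\qquad
r_0:=\min\left\{\frac\rho3,\ \left(\frac{\kappa_u(\rho)}{C_0}\right)^{1/\beta}\right\}.
\end{equation}

\begin{proposition}\label{prop:upper}
If $0<|x_0|\leqslant r_0$, then $|x_0|^\beta u(x_0)\leqslant C_0$.
\end{proposition}

\begin{proof}
Suppose that $|x_0|^\beta u(x_0)>C_0$. Put $d(y):=|x_0|/2-|y-x_0|$, and let $\xi$ maximize $d^\beta u$ over $\overline B_{|x_0|/2}(x_0)$. Define $\mu>0$ by
\begin{equation}\label{eq:scale}
\mu^\beta u(\xi)=\Lambda.
\end{equation}
Then $d(\xi)^\beta u(\xi)\geqslant d(x_0)^\beta u(x_0)>6^\beta\Lambda$, that is, $d(\xi)>6\mu$. In particular $2\mu<r_0$, and $d>d(\xi)/2$ in $B_{3\mu}(\xi)$. By the choice of $\xi$,
\begin{equation*}
B_{3\mu}(\xi)\subset B_{|x_0|/2}(x_0)\qquad\text{and}\qquad
u\leqslant2^\beta u(\xi)\ \text{ in }B_{3\mu}(\xi).
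\end{equation*}

Let $y\in B_\mu(\xi)$ and $\theta\in\Sph$, and put $x:=y-\mu\theta$. Then $\overline B_\mu(x)\subset B_{3\mu}(\xi)$, which does not contain the origin. Hence $\mu<|x|\leqslant3r_0/2\leqslant\rho/2$ and
\begin{equation*}
\mu^{n-2}\max_{\overline B_{\mu/2}(x)}u\leqslant\mu^{2\beta}\,2^\beta u(\xi)
=(2\mu)^\beta\Lambda\leqslant C_0r_0^\beta\leqslant\kappa_u(\rho).
\end{equation*}
Proposition~\ref{prop:key} gives $\theta\cdot\nabla\log u(y)\geqslant-\beta/\mu$. Since $y$ and $\theta$ are arbitrary, $|\nabla\log u|\leqslant\beta/\mu$ in $B_\mu(\xi)$. Lemma~\ref{lem:barrier} now contradicts \eqref{eq:scale}.
\end{proof}

\subsection{Asymptotic radial symmetry}
The upper bound lets us apply Proposition~\ref{prop:key} to spheres of a fixed radius that pass arbitrarily close to the origin.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Estimate \eqref{eq:upper} is Proposition~\ref{prop:upper}. For \eqref{eq:asymptotic}, let $\mu:=r_0/2$ and $0<|y|\leqslant\mu$. Take a unit vector $\theta$ orthogonal to $y$, and put $x:=y-\mu\theta$. From $|x|^2=|y|^2+\mu^2$ we get $\mu<|x|<3\mu/2\leqslant\rho/2$. Every $z\in\overline B_{\mu/2}(x)$ thus satisfies $\mu/2<|z|<r_0$, and \eqref{eq:upper} gives
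\begin{equation*}
\mu^{n-2}\max_{\overline B_{\mu/2}(x)}u\leqslant C_0\,\mu^{2\beta}(\mu/2)^{-\beta}
=C_0r_0^\beta\leqslant\kappa_u(\rho).
\end{equation*}
So Proposition~\ref{prop:key} applies. Using it for both $\theta$ and $-\theta$, we find
\begin{equation*}
|\theta\cdot\nabla\log u(y)|\leqslant\frac\beta\mu=\frac{n-2}{r_0}.
\end{equation*}
Any two points of $\partial B_r$ are joined by an arc of a great circle of length at most $\pi r$. Integrating along it, we obtain
\begin{equation*}
\max_{\partial B_r}u\leqslant e^{\pi(n-2)r/r_0}\min_{\partial B_r}u\quad\text{for }0<r\leqslant r_0/2.
\end{equation*}
Since $\bar u(r)$ lies between this minimum and this maximum, \eqref{eq:asymptotic} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFPY} J.H. Andrade, T. Feng, P. Piccione and M. Yang, \emph{Asymptotic behavior of solutions to critical Hartree equations with isolated singularities}, arXiv:2505.19021 (revised version).

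\bibitem{AFPY2} J.H. Andrade, T. Feng, P. Piccione and M. Yang, \emph{Delaunay solutions to the fractional Hartree equation with critical growth}, arXiv:2608.12734.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CJSX} L. Caffarelli, T. Jin, Y. Sire and J. Xiong, \emph{Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities}, Arch. Ration. Mech. Anal. \textbf{213} (2014), 245--268.

\bibitem{CHY} S.-Y.A. Chang, Z.-C. Han and P. Yang, \emph{Some remarks on the geometry of a class of locally conformally flat metrics}, Progr. Math. \textbf{333} (2020), 37--56.

\bibitem{CL} C.-C. Chen and C.-S. Lin, \emph{Local behavior of singular positive solutions of semilinear elliptic equations with Sobolev exponent}, Duke Math. J. \textbf{78} (1995), 315--334.

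\bibitem{DY} X. Du and H. Yang, \emph{Symmetry, monotonicity, and asymptotics of singular solutions to semilinear elliptic equations}, arXiv:2609.16516.

\bibitem{FYZ} T. Feng, M. Yang and X. Zhou, \emph{Asymptotic behavior of solutions to a planar Hartree equation with isolated singularities}, arXiv:2602.03559.

\bibitem{GhT} M. Ghergu and S.D. Taliaferro, \emph{Pointwise bounds and blow-up for Choquard--Pekar inequalities at an isolated singularity}, J. Differential Equations \textbf{261} (2016), 189--217.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GJY} G. Gu, A. Jevnikar and Z. Yang, \emph{On symmetry and monotonicity of singular solutions to critical fractional Hartree equations}, arXiv:2611.05525.

\bibitem{JX} T. Jin and J. Xiong, \emph{Asymptotic symmetry and local behavior of solutions of higher order conformally invariant equations with isolated singularities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021), 1167--1216.

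\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, \emph{Refined asymptotics for constant scalar curvature metrics with isolated singularities}, Invent. Math. \textbf{135} (1999), 233--272.

\bibitem{LL} A. Li and Y.Y. Li, \emph{On some conformally invariant fully nonlinear equations, II. Liouville, Harnack and Yamabe}, Acta Math. \textbf{195} (2005), 117--154.

\bibitem{CLi} C. Li, \emph{Local asymptotic symmetry of singular solutions to nonlinear elliptic equations}, Invent. Math. \textbf{123} (1996), 221--231.

\bibitem{Li04} Y.Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. \textbf{6} (2004), 153--180.

\bibitem{Li06} Y.Y. Li, \emph{Conformally invariant fully nonlinear elliptic equations and isolated singularities}, J. Funct. Anal. \textbf{233} (2006), 380--425.

\bibitem{LN} Y.Y. Li and L. Nguyen, \emph{Symmetry, quantitative Liouville theorems and analysis of large solutions of conformally invariant fully nonlinear elliptic equations}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No.~99.

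\bibitem{LZhang} Y.Y. Li and L. Zhang, \emph{Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations}, J. Anal. Math. \textbf{90} (2003), 27--87.

\bibitem{LZhu} Y.Y. Li and M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. \textbf{80} (1995), 383--417.

\bibitem{MV} V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. \textbf{19} (2017), 773--813.

\end{thebibliography}

\end{document}
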